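\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\E{\mathsf{E}}
\def\P{\mathsf{P}}
\def\T{\mathsf{T}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\d{\mathrm{d}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\sgn}{sgn}

\title[Logarithmic Sobolev inequalities for non-reversible diffusions]{On Logarithmic Sobolev Inequalities for Non-Reversible Diffusions in Infinite Dimension}
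\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a stochastic evolution equation in a real separable Hilbert space whose drift is the sum of a strongly dissipative term and a bounded perturbation. The perturbation is only measurable, need not be a gradient, and may be composed with a power of order less than $1/2$ of the linear part. We prove that every stationary law satisfies a logarithmic Sobolev inequality. The constant depends only on this order, on the dissipativity rate and on the supremum of the perturbation. The same inequality holds, uniformly in time, along the Fokker-Planck flow. This is a dimension-free, non-reversible counterpart of the perturbation theorem of Aida and Shigekawa. The proof tests the Fokker-Planck flow against mild solutions of the unperturbed Kolmogorov equation and then bootstraps hypercontractivity across time scales. Examples show that the form of the constant is optimal and that a logarithmic Sobolev inequality for the unperturbed dynamics cannot replace dissipativity.
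\end{abstract}

\maketitle

\section{Introduction}

This paper deals with functional inequalities for non-reversible diffusions on a real separable Hilbert space $(H,\langle\cdot,\cdot\rangle)$, of finite or infinite dimension. We look at the equation
\begin{equation}\label{SDE}\tag{\textbf{SDE}}
\d X_t=\big[AX_t+F(X_t)+(-A)^{\beta}b(t,X_t)\big]\d t+\d W_t,
\end{equation}
and we ask whether its laws $\mu$ satisfy the logarithmic Sobolev inequality
\begin{equation}\label{LS}\tag{\textbf{LS}}
\int_H h^2\log\frac{h^2}{\int_H h^2\,\d\mu}\,\d\mu\le \mathbf c\int_H|Dh|^2\,\d\mu .
\end{equation}
Here
\begin{enumerate}[(i)]
\item $A$ is self-adjoint with $A\le-\lambda_1<0$, and $F:H\to H$ is dissipative;
\item $b$ is an $H$-valued Borel function with $|b|\le K$, and $0\le\beta<1/2$;
\item $W$ is a cylindrical Wiener process;
\item $\mu$ is either a stationary law or a marginal $m_t=\mathcal L(X_t)$. We call $(m_t)$ the Fokker-Planck flow.
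\end{enumerate}

For $b=0$, inequality \eqref{LS} goes back to Gross \cite{Gross} and to Bakry and \'Emery \cite{BE}; non-symmetric dissipative systems in Hilbert spaces are treated in \cite{DDG}. Suppose next that the unperturbed dynamics is reversible with respect to a measure $\gamma$, that $\beta=0$, and that $b=DV$. The stationary law is then proportional to $e^{2V}\gamma$. It satisfies \eqref{LS} if $V$ is bounded, by Holley and Stroock \cite{HS}, and also if $b$ is bounded, by Aida and Shigekawa \cite{AS}. The latter result involves neither the dimension nor the derivatives of $b$.

If $b$ is not a gradient, there is no formula for the stationary law and these arguments are not available. Its density with respect to $\gamma$ is known to exist and to have Sobolev regularity and high integrability, see \cite{Shi,BR,Wang,BKS}, but this information does not give \eqref{LS}. In $\R^d$, the inequality for such non-equilibrium steady states was obtained by Monmarch\'e and Wang \cite{MW} and by Huang, Kopfer, Monmarch\'e and Ren \cite{HKMR}. Its time-uniform version, which is a hypothesis in the sharp propagation of chaos theorem of Lacker and Le Flem \cite{LL}, was studied by Monmarch\'e, Ren and Wang \cite{MRW}. These works are the closest to the present one. They require control of the first derivatives of the drift, through a one-sided Lipschitz bound or through the divergence of the perturbation, and their constants depend on that control. In another direction, Chen, Chewi and Niles-Weed \cite{CCN} proved a dimension-free inequality for Gaussian convolutions of measures with bounded support. In our terms this is the case $F=0$, $\beta=0$, with a bounded drift that is independent of the noise. As far as we know, it has remained open whether the conclusion of Aida and Shigekawa holds for non-gradient drifts, even for a smooth $b$ in $\R^d$ if the constant is to depend on $K$ and $\lambda_1$ alone.

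We answer this question in the affirmative. Theorem \ref{th:stat} states that every stationary law of \eqref{SDE} satisfies \eqref{LS} with
\begin{equation}\label{eq:const}
\mathbf c=\frac{C}{\lambda_1}\exp\big(C\lambda_1^{2\beta-1}K^2\big),
\end{equation}
where $C$ depends only on $\beta$. Theorem \ref{th:flow} gives a bound of the same form for $m_t$, uniformly in $t$, when $m_0$ satisfies a logarithmic Sobolev inequality. There the drift may even be an arbitrary bounded adapted process. The range $\beta>0$ includes singular drifts and coloured noises of the type considered, for the question of uniqueness and under H\"older assumptions, in \cite{ABOS,ABGS}.

Our setting is adapted from the one in which Federico, Gozzi and \'Swi\k{e}ch \cite{FGS} handle Mean Field Games in Hilbert spaces. They never differentiate the drift. The forward equation is solved by the law of an SDE obtained from the Ornstein-Uhlenbeck process by a change of measure, the backward equation is solved in mild form through the Ornstein-Uhlenbeck semigroup, and the two are tested against each other. Similarly, we test the Fokker-Planck flow against the mild solution of the unperturbed Kolmogorov equation with terminal datum $h$. This yields a Poincar\'e inequality on every time scale $\tau$, with a constant of order $\tau$.

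To reach \eqref{LS}, one also needs the conditional expectation over a time $\tau$ to map $L^2$ into $L^{2+c\tau}$ with a norm that stays bounded as $\tau\to0$. A direct change of measure only gives the bound $\exp(CK^2/\tau)$. The new step is Lemma \ref{lem:boot}, which removes this divergence by conditioning at an intermediate time and interpolating. The remaining tools are classical: coupling by change of measure \cite{ATW}, the delay of a singular drift \cite{MS}, local hypercontractivity \cite{BBG}, truncation \cite{BCLS}, and Rothaus' lemma \cite{Rot}.

The result has some limits. The noise is additive, and for $\beta>0$ we control the flow only for $t\ge1/\lambda_1$. The estimate fails for $\beta>1/2$, and we do not decide the case $\beta=1/2$. Two natural strengthenings are false. One cannot replace dissipativity by a logarithmic Sobolev inequality for the unperturbed invariant law, in contrast with the reversible case. Nor does the inequality extend, for adapted drifts, to the joint law at two times.

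The paper is arranged as follows. Section \ref{sec:prel} fixes notation and assumptions. Section \ref{sec:kol} collects estimates for the unperturbed Kolmogorov equation. Section \ref{sec:poinc} compares the Fokker-Planck flow with the unperturbed one and derives Poincar\'e inequalities, and Section \ref{sec:hyper} proves hypercontractivity. The main theorems are in Section \ref{sec:main}, and examples and counterexamples are in Section \ref{sec:ex}. Appendices \ref{app:A} and \ref{app:B} contain two standard arguments in the form that we need.

\section{Preliminaries and Assumptions}\label{sec:prel}

\subsection{Basic spaces and notations}
The norm of $H$ is $|\cdot|$. The space $C^1_b(H)$ consists of the bounded functions $h:H\to\R$ whose Fr\'echet gradient $Dh$ is bounded and continuous. For a Borel probability measure $\mu$ we write $\mu(f)=\int f\,\d\mu$ and, for $f\ge0$,
\[
\Ent_\mu(f)=\mu(f\log f)-\mu(f)\log\mu(f).
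\]
We write $\mu\in\LS(c)$ if $\Ent_\mu(h^2)\le c\,\mu(|Dh|^2)$ for every $h\in C^1_b(H)$. The following elementary facts will be used.
\begin{enumerate}[(i)]
\item Dirac masses belong to $\LS(0)$. The class $\LS(c)$ is stable under orthogonal projections and under weak convergence.
\item If $\mu\in\LS(c)$, then $\Var_\mu(h)\le\frac c2\,\mu(|Dh|^2)$.
\item By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\Ent_\mu(h^2)\ge2\|h\|_{L^2(\mu)}^2\log\frac{\|h\|_{L^2(\mu)}}{\|h\|_{L^1(\mu)}} .
\end{equation}
In particular, $\Ent_\mu(h^2)\ge\mu(h^2)\log(1/\mu(B))$ if $h$ vanishes outside $B$.
\end{enumerate}

\subsection{The operators $A$ and $F$}
\begin{assumption}\label{ass:A}
\begin{enumerate}[(i)]
\item[]
\item $A$ is self-adjoint, and $A\mathbf e_k=-\lambda_k\mathbf e_k$ for an orthonormal basis $(\mathbf e_k)$, where $0<\lambda_1\le\lambda_2\le\dots$ and $\sum_k\lambda_k^{-1+\delta}<\infty$ for some $\delta>0$.
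\item $F:H\to H$ is Lipschitz continuous and $\langle F(x)-F(y),x-y\rangle\le0$ for all $x,y\in H$.
\end{enumerate}
\end{assumption}
Part (i) is the hypothesis of \cite{FGS}. The series and the Lipschitz constant serve only to define solutions, and they enter none of the constants below. We let $\Pi_n$ be the orthogonal projection onto $H_n:=\mathrm{span}\{\mathbf e_1,\dots,\mathbf e_n\}$.

\subsection{The probabilistic framework}
Let $W$ be a cylindrical Wiener process on a filtered probability space $(\Omega,\F,(\F_t)_{t\ge0},\P)$ satisfying the usual conditions. It is convenient to replace $b(t,X_t)$ by a general process, and to study
\begin{equation}\label{eq:X}
\d X_t=\big[AX_t+F(X_t)+(-A)^\beta\theta_t\big]\d t+\d W_t .
\end{equation}
\begin{assumption}\label{ass:theta}
We have $\beta\in[0,1/2)$. The initial datum $X_0$ is $\F_0$-measurable, and $\theta$ is a progressively measurable $H$-valued process with $|\theta_t|\le K$.
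\end{assumption}
Under Assumptions \ref{ass:A} and \ref{ass:theta}, the contraction principle gives a unique continuous adapted solution of
\[
X_t=e^{tA}X_0+\int_0^te^{(t-s)A}F(X_s)\,\d s+\int_0^t(-A)^\beta e^{(t-s)A}\theta_s\,\d s+\int_0^te^{(t-s)A}\d W_s ,
\]
see \cite{DZ}. We call it the mild solution of \eqref{eq:X}, and we set $m_t:=\mathcal L(X_t)$.

\begin{definition}
A \emph{weak-mild solution} of \eqref{SDE} is a mild solution of \eqref{eq:X}, on some filtered probability space, for which $\theta_t=b(t,X_t)$. If $b$ does not depend on $t$, a \emph{stationary law} is a measure $\nu$ such that some weak-mild solution has $m_t=\nu$ for all $t\ge0$.
\end{definition}
We shall not need well-posedness of \eqref{SDE}. For the existence of solutions and of stationary laws when $\beta=0$ and $F=0$, see \cite{CG}.

\subsection{The normalized setting}
The estimates are first proved under the following conditions, which are removed in Theorem \ref{th:flow}.
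\begin{assumption}\label{ass:N}
Assumptions \ref{ass:A} and \ref{ass:theta} hold, $\dim H<\infty$, and $\lambda_1=1$. The map $F$ is smooth with bounded derivatives of every order $k\ge1$. Moreover, $m_0\in\LS(c_0)$ for some $c_0\ge1$.
\end{assumption}
In Sections \ref{sec:kol}--\ref{sec:main}, $C$ denotes a constant which may change from line to line and depends only on $\beta$ and $c_0$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. We set
\begin{equation}\label{eq:Theta}
\sigma:=1-2\beta\in(0,1],\qquad\Theta(r):=\frac8\sigma\,K^2\,(r\wedge1)^\sigma,\qquad\bar\Theta:=\Theta(1).
\end{equation}

\section{The Kolmogorov Equation: Mild Solutions}\label{sec:kol}

Let $R_t$ be the transition semigroup of the unperturbed equation
\begin{equation}\label{eq:Z}
\d Z_t=[AZ_t+F(Z_t)]\d t+\d W_t,
\end{equation}
and let $\mu R_t$ be the law of $Z_t$ when $Z_0$ has law $\mu$. The function $u(s,\cdot)=R_{t-s}h$ is the mild solution of the backward Kolmogorov equation with terminal datum $h$. The facts in the next lemma are well known, see \cite{BGL,BBG}. We prove them because \eqref{eq:Z} need not be reversible.

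\begin{lemma}\label{lem:ref}
Let Assumption \ref{ass:N} hold, and let $h\in C^1_b(H)$ and $x\in H$.
\begin{enumerate}[(i)]
\item We have $R_th\in C^1_b(H)$ and $|DR_th|\le e^{-t}R_t|Dh|$.
\item We have $\delta_xR_t\in\LS(2t)$ and $m_0R_t\in\LS(c_0)$.
\item We have $\|h-R_th(x)\|^2_{L^4(\delta_xR_t)}\le5t\,\|Dh\|^2_{L^4(\delta_xR_t)}$.
\item Let $0\le s\le t$ and $p,q>1$. For every Borel $\psi\ge0$,
\[
\|R_{t-s}\psi\|_{L^q(\mu R_s)}\le\|\psi\|_{L^p(\mu R_t)}
\]
in each of the following cases:
\begin{enumerate}[(a)]
\item $\mu=\delta_x$, $s>0$ and $q-1\le(p-1)\,t/s$;
\item $\mu=m_0$ and $q-1\le(p-1)\,e^{2(t-s)/c_0}$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The flow of \eqref{eq:Z} is smooth, and by dissipativity it is $e^{-t}$-Lipschitz in the initial datum. We differentiate under the expectation.

(ii) By mollification we may take $h$ smooth with bounded derivatives. Let $f=h^2+\varepsilon$ and $u_s=R_{t-s}f$. By (i) and the Cauchy-Schwarz inequality,
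\[
|Du_s|^2/u_s\le4e^{-2(t-s)}R_{t-s}|Dh|^2 .
\]
It\^o's formula then gives
\[
\Ent_{\delta_xR_t}(f)=\frac12\int_0^tR_s\big(|Du_s|^2/u_s\big)(x)\,\d s\le(1-e^{-2t})R_t|Dh|^2(x),
\]
and the first claim follows as $\varepsilon\to0$. Moreover,
\[
\Ent_{m_0}(u_0)\le c_0\,m_0\big(|D\sqrt{u_0}|^2\big)\le c_0e^{-2t}\,m_0R_t(|Dh|^2).
\]
Since $\Ent_{m_0R_t}(f)=\int\Ent_{\delta_xR_t}(f)\,m_0(\d x)+\Ent_{m_0}(u_0)$ and $c_0\ge1$, the second claim follows.

(iii) Let $g=h-R_th(x)$, and take norms and variances with respect to $\delta_xR_t$. The Poincar\'e inequality implied by (ii) gives
\[
\|g\|_{L^4}^4=\Var(g^2)+\Var(g)^2\le4t\|g\|_{L^4}^2\|Dh\|_{L^4}^2+t^2\|Dh\|_{L^4}^4 .
\]
Hence $\|g\|_{L^4}^2\le(2+\sqrt5)\,t\|Dh\|_{L^4}^2$.

(iv) This follows from (ii) and Lemma \ref{lem:gross}.
\end{proof}

\section{The Fokker-Planck Flow: Poincar\'e Inequalities}\label{sec:poinc}

We first compare the conditional laws of $X$ with those of \eqref{eq:Z}. Apart from the next lemma, the proofs in this section and in Section \ref{sec:hyper} make no use of $\theta$.

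\begin{lemma}\label{lem:comp}
Let Assumption \ref{ass:N} hold. Let $0\le s\le t$ and $a>1$, and set $\kappa=\exp\big(\frac{\Theta(t-s)}{2(a-1)}\big)$. For every Borel $\psi\ge0$, almost surely,
\begin{align}
\E[\psi(X_t)\,|\,\F_s]&\le\kappa\,\big(R_{t-s}\psi^a(X_s)\big)^{1/a},\label{eq:C1}\\
R_{t-s}\psi(X_s)&\le\kappa\,\E[\psi^a(X_t)\,|\,\F_s]^{1/a}.\label{eq:C2}
\end{align}
The function $\psi$ may also depend on $X_s$, which is then kept frozen under $R_{t-s}$.
\end{lemma}

\begin{proof}
We may assume $s<t$. Put $r_0=s\vee(t-1)$, and let $Y$ solve on $[s,t)$
\[
\d Y_r=[AY_r+F(Y_r)+\xi_r]\d r+\d W_r,\qquad Y_s=X_s,\qquad\xi_r:=\mathbf 1_{\{r\ge r_0\}}\frac{2(X_r-Y_r)}{t-r}.
\]
The difference $\zeta=X-Y$ is absolutely continuous, and the dissipativity of $F$ gives
\begin{equation}\label{eq:zeta}
\frac{\d}{\d r}|\zeta|^2\le-2|(-A)^{1/2}\zeta|^2+2K|(-A)^\beta\zeta|-2\langle\xi,\zeta\rangle .
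\end{equation}

On $[s,r_0]$ we use $2K|(-A)^\beta\zeta|\le K^2+|(-A)^{1/2}\zeta|^2$, which holds because $\lambda_1=1$. This gives $\frac{\d}{\d r}|\zeta|^2\le-|\zeta|^2+K^2$, so that $|\zeta_{r_0}|\le K$.

On $[r_0,t)$ we set $\omega=(t-r)^{-1}$. Since $\omega^\sigma\lambda^{2\beta}\le\omega+\lambda$ for $\lambda>0$,
\[
2K|(-A)^\beta\zeta|\le K^2\omega^{-\sigma}+\omega^\sigma|(-A)^\beta\zeta|^2\le K^2\omega^{-\sigma}+\omega|\zeta|^2+|(-A)^{1/2}\zeta|^2 .
\]
Therefore \eqref{eq:zeta} yields $\frac{\d}{\d r}|\zeta|^2\le-3\omega|\zeta|^2+K^2\omega^{-\sigma}$, that is,
\[
\frac{\d}{\d r}\,\frac{|\zeta_r|^2}{(t-r)^3}\le K^2(t-r)^{\sigma-3}.
\]
Either $\zeta_{r_0}=0$, or $t-r_0=1$ and $|\zeta_{r_0}|\le K$. In both cases, integration gives $|\zeta_r|^2\le2K^2(t-r)^{1+\sigma}$ on $[r_0,t)$. Hence $Y$ extends continuously to $[s,t]$, with
\[
Y_t=X_t,\qquad\int_s^t|\xi_r|^2\d r\le8K^2\int_{r_0}^t(t-r)^{\sigma-1}\d r=\Theta(t-s).
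\]

Let $M=\exp\big(-\int_s^t\langle\xi_r,\d W_r\rangle-\frac12\int_s^t|\xi_r|^2\d r\big)$. By Girsanov's theorem, $Y$ solves \eqref{eq:Z} under $M\cdot\P$. Consequently
\[
\E[M\psi(X_t)\,|\,\F_s]=R_{t-s}\psi(X_s),
\]
also when $\psi$ depends on $X_s$. Furthermore, $\E[M^\alpha|\F_s]\le e^{\alpha(\alpha-1)\Theta(t-s)/2}$ for $\alpha\notin(0,1)$. H\"older's inequality applied to $M\cdot\psi(X_t)$, with $\alpha=a/(a-1)$, gives \eqref{eq:C2}. Applied to $M^{-1/a}\cdot M^{1/a}\psi(X_t)$, with $\alpha=-1/(a-1)$, it gives \eqref{eq:C1}.
\end{proof}

We now test the flow against the mild solution $R_{t-s}h$. At each step, hypercontractivity of $R$ restores the integrability which is lost in Lemma \ref{lem:comp}.

\begin{proposition}\label{prop:poinc}
Let Assumption \ref{ass:N} hold. There is $\Gamma=Ce^{CK^2}\ge1$ such that, for all $0\le r\le t$ and $h\in C^1_b(H)$,
\begin{align}
\|h(X_t)-R_rh(X_{t-r})\|_2^2&\le\Gamma\,(r\wedge1)\,m_t(|Dh|^2),\label{eq:locP}\\
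\Var_{m_t}(h)&\le\Gamma\,m_t(|Dh|^2).\label{eq:globP}
\end{align}
\end{proposition}

\begin{proof}
Let $r>0$. For $j\ge0$ put
\[
r_j=(5/6)^jr,\qquad s_j=t-r_j,\qquad u_j=R_{r_j}h,\qquad d_j=u_{j+1}(X_{s_{j+1}})-u_j(X_{s_j}).
\]
Since $u_j(X_{s_j})\to h(X_t)$ boundedly, we have $h(X_t)-R_rh(X_{t-r})=\sum_jd_j$ in $L^2(\Omega)$.

Fix $j$, and write $x=X_{s_j}$ and $\mu=\delta_xR_{r_j/6}$, so that $u_j(x)=\mu(u_{j+1})$. We apply successively \eqref{eq:C1} with $a=2$, Lemma \ref{lem:ref}(iii), Lemma \ref{lem:ref}(i), Lemma \ref{lem:ref}(iv)(a) with $(p,q)=(3/2,4)$, and \eqref{eq:C2} with $a=4/3$:
\begin{align*}
\E[d_j^2\,|\,\F_{s_j}]
&\le e^{\bar\Theta/2}\,\|u_{j+1}-u_j(x)\|_{L^4(\mu)}^2\\
&\le e^{\bar\Theta/2}\,r_j\,\|Du_{j+1}\|_{L^4(\mu)}^2\\
&\le e^{\bar\Theta/2}\,r_je^{-r_j}\,\big\|R_{r_{j+1}}|Dh|\big\|_{L^4(\mu)}^2\\
&\le e^{\bar\Theta/2}\,r_je^{-r_j}\,\big(R_{r_j}|Dh|^{3/2}(x)\big)^{4/3}\\
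&\le e^{5\bar\Theta/2}\,r_je^{-r_j}\,\E\big[|Dh(X_t)|^2\,\big|\,\F_{s_j}\big].
\end{align*}
As $\sum_j\sqrt{r_j}\,e^{-r_j/2}\le C\sqrt{r\wedge1}$, the triangle inequality gives \eqref{eq:locP}.

By Lemma \ref{lem:ref}(i) and \eqref{eq:C2} with $a=2$,
\begin{equation}\label{eq:gradu}
m_0(|DR_th|^2)\le e^{\bar\Theta}\,m_t(|Dh|^2).
\end{equation}
Moreover,
\[
\Var_{m_t}(h)\le2\|h(X_t)-R_th(X_0)\|_2^2+2\Var_{m_0}(R_th).
\]
So \eqref{eq:globP} follows from \eqref{eq:locP} with $r=t$, the Poincar\'e inequality for $m_0$, and \eqref{eq:gradu}, after enlarging $\Gamma$.
\end{proof}

\section{The Fokker-Planck Flow: Hypercontractivity}\label{sec:hyper}

In this section $t>0$ is fixed. For $0<r\le t$ we consider the positive operator
\[
\T_r\psi:=\E[\psi(X_t)\,|\,\F_{t-r}],
\]
which is a contraction from $L^1(m_t)$ to $L^1(\Omega)$. We write $\|\T_r\|_{p\to q}$ for its norm from $L^p(m_t)$ to $L^q(\Omega)$. The first lemma records what a direct change of measure gives.

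\begin{lemma}\label{lem:crude}
Let Assumption \ref{ass:N} hold.
\begin{enumerate}[(i)]
\item Let $0<\tau\le r\le t$, and set $\eta=\tau/r$, $p_\eta=2-\eta/8$ and $q_\eta=2+\eta/8$. For every Borel $\psi\ge0$,
\[
\E\big[(\T_\tau\psi)^{q_\eta}\,\big|\,\F_{t-r}\big]^{1/q_\eta}\le e^{60\,\Theta(r)/\eta}\,\big(\T_r\psi^{p_\eta}\big)^{1/p_\eta}.
\]
\item For $0<r\le t\wedge1$, we have $\|\T_r\|_{2\to2+r/(8c_0)}\le e^{60\,c_0\Theta(t)/r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) with $\tau=r$ is Jensen's inequality. We treat the other cases together, with the following choices:
\begin{align*}
&\text{for (i):}&& s=t-r,&& s'=t-\tau,&&\mathcal G=\F_s,&&\mu=\delta_{X_s},&&\eta=\tau/r;\\
&\text{for (ii):}&& s=0,&& s'=t-r,&&\mathcal G=\{\emptyset,\Omega\},&&\mu=m_0,&&\eta=r/c_0 .
\end{align*}
Put
\[
a=1+\frac\eta{40},\qquad p=2-\frac\eta4,\qquad q=2+\frac\eta8,\qquad\kappa=e^{20\,\Theta(t-s)/\eta}.
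\]
Since $\eta\le1$, we have $q-1\le(1+\eta)(p-1)$ and $a^2p\le2-\eta/8$. In case (i), $(t-s)/(s'-s)\ge1+\eta$. In case (ii), $e^{2(t-s')/c_0}\ge1+\eta$. Thus, by Lemma \ref{lem:ref}(iv),
\begin{equation}\label{eq:refhyp}
R_{t-s'}\ \text{ is a contraction from }\ L^p(\mu R_{t-s})\ \text{ to }\ L^q(\mu R_{s'-s}).
\end{equation}

Write $\|Y\|_{\ell,\mathcal G}=\E[|Y|^\ell\,|\,\mathcal G]^{1/\ell}$. Lemma \ref{lem:comp}, followed in case (ii) by Jensen's inequality, shows that for $\rho\in[s,t]$, $\ell\ge1$ and Borel $\varphi\ge0$,
\begin{equation}\label{eq:norms}
\|\varphi(X_\rho)\|_{\ell,\mathcal G}\le\kappa\|\varphi\|_{L^{a\ell}(\mu R_{\rho-s})},\qquad
\|\varphi\|_{L^\ell(\mu R_{\rho-s})}\le\kappa\|\varphi(X_\rho)\|_{a\ell,\mathcal G}.
\end{equation}
By \eqref{eq:C1}, the random variable $g=\E[\psi(X_t)|\F_{s'}]$ satisfies $g\le\kappa\,(R_{t-s'}\psi^a)^{1/a}(X_{s'})$. Using \eqref{eq:norms}, \eqref{eq:refhyp} and \eqref{eq:norms} again, we find
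\[
\|g\|_{q,\mathcal G}\le\kappa^2\|R_{t-s'}\psi^a\|_{L^q(\mu R_{s'-s})}^{1/a}\le\kappa^2\|\psi\|_{L^{ap}(\mu R_{t-s})}\le\kappa^3\|\psi(X_t)\|_{a^2p,\mathcal G}.
\]
Both claims follow.
\end{proof}

The bound in (ii) diverges as $r\to0$. The next lemma improves it. The conditional estimate (i) lets us use the global estimate only at exponents close to $1$, where $\T_r$ is nearly a contraction.

\begin{lemma}\label{lem:boot}
Let Assumption \ref{ass:N} hold, let $0<\tau\le r\le t$, and set $\eta=\tau/r$. If $\|\T_r\|_{2\to2+\varepsilon}\le e^\Lambda$ for some $\varepsilon\in(0,1]$ and $\Lambda\ge0$, then
\[
\|\T_\tau\|_{2\to2+\eta\varepsilon/24}\le\exp\Big(\frac{60\,\Theta(r)}\eta+\eta\Lambda\Big).
\]
\end{lemma}

\begin{proof}
We apply the Riesz-Thorin theorem to $\T_r$, between the pairs of exponents $(1,1)$ and $(2,2+\varepsilon)$, with weight $\eta/8$ on the second pair. As $\T_r$ is positive, its real and complex norms coincide. We obtain $\|\T_r\|_{k\to\ell}\le e^{\eta\Lambda/8}$, where
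\[
\frac1k=1-\frac\eta{16}=\frac{p_\eta}2,\qquad\frac1\ell=\frac1k-\frac{\eta\varepsilon}{16(2+\varepsilon)}\le\frac1k\Big(1-\frac{\eta\varepsilon}{48}\Big).
\]
Let $q=2+\eta\varepsilon/24$. Then $q\le q_\eta$ and $q/p_\eta=k(1+\eta\varepsilon/48)\le\ell$. Let $\psi\ge0$. By the conditional Jensen inequality and Lemma \ref{lem:crude}(i),
\begin{align*}
\|\T_\tau\psi\|_q
&\le\Big\|\E\big[(\T_\tau\psi)^{q_\eta}\,\big|\,\F_{t-r}\big]^{1/q_\eta}\Big\|_q
\le e^{60\Theta(r)/\eta}\,\|\T_r\psi^{p_\eta}\|_{\ell}^{1/p_\eta}\\
&\le e^{60\Theta(r)/\eta+\eta\Lambda}\,\|\psi^{p_\eta}\|_{L^k(m_t)}^{1/p_\eta}.
\end{align*}
The last factor equals $\|\psi\|_{L^2(m_t)}$, because $kp_\eta=2$.
\end{proof}

\begin{proposition}\label{prop:hyper}
Let Assumption \ref{ass:N} hold, and suppose that $t\ge1$ or $\beta=0$. There is $c\in(0,1]$, depending only on $\beta$ and $c_0$, such that
\[
\|\T_\tau\|_{2\to2+c\tau}\le e^{CK^2}\qquad\forall\,\tau\in(0,t\wedge1].
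\]
\end{proposition}

\begin{proof}
\emph{The case $t\ge1$.} Set $\alpha_j=(1-j\sigma)^+$ and $\varepsilon_j=24^{-j}/(8c_0)$. We show by induction that
\begin{equation}\label{eq:induct}
\|\T_r\|_{2\to2+\varepsilon_jr}\le\exp\big(C_jK^2r^{-\alpha_j}\big)\qquad\forall\,r\in(0,1],
\end{equation}
where $C_j$ depends only on $j$, $\beta$ and $c_0$. For $j=0$ this is Lemma \ref{lem:crude}(ii).

Assume \eqref{eq:induct} and let $\tau\in(0,1]$. We apply Lemma \ref{lem:boot} with $r=\tau^{1/(1+\sigma)}$, $\varepsilon=\varepsilon_jr$ and $\Lambda=C_jK^2r^{-\alpha_j}$. Then $\eta=r^\sigma$, and
\[
\frac{\eta\varepsilon}{24}=\varepsilon_{j+1}\tau,\qquad\frac{\Theta(r)}\eta=\frac{8K^2}\sigma,\qquad\eta\Lambda=C_jK^2r^{\sigma-\alpha_j}\le C_jK^2\tau^{-\alpha_{j+1}} .
\]
This proves \eqref{eq:induct} for $j+1$, with $C_{j+1}=C_j+480/\sigma$. For $j=\lceil1/\sigma\rceil$ we have $\alpha_j=0$, which is the claim.

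\emph{The case $t<1$ and $\beta=0$.} Now $\Theta(r)=8K^2r$ for $r\le t$. Given $\tau\le t$, we take $r=\sqrt\tau\wedge t\ge\tau$. By Lemma \ref{lem:crude}(ii), Lemma \ref{lem:boot} applies with $\varepsilon=r/(8c_0)$ and $\Lambda=480c_0K^2t/r$. We have
\[
\frac{\eta\varepsilon}{24}=\frac{\tau}{192c_0},\qquad\frac{\Theta(r)}\eta=8K^2\,\frac{r^2}\tau\le8K^2,\qquad\eta\Lambda=480c_0K^2\max\Big\{t,\frac\tau t\Big\}\le480c_0K^2,
\]
and the claim follows again.
\end{proof}

\section{The Logarithmic Sobolev Inequality}\label{sec:main}

We first combine Propositions \ref{prop:poinc} and \ref{prop:hyper} into an inequality of Nash type.

\begin{proposition}\label{prop:nash}
Let Assumption \ref{ass:N} hold, let $t>0$, and suppose that $t\ge1$ or $\beta=0$. If $h\in C^1_b(H)$ is nonnegative and $m_t(h^2)=1$, then
\[
\log\frac1{m_t(h)}\le Ce^{CK^2}\big(1+m_t(|Dh|^2)\big).
\]
\end{proposition}

\begin{proof}
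Let $\mathcal E=m_t(|Dh|^2)$ and $\tau=(4\Gamma(1+\mathcal E))^{-1}\le1/4$.

\emph{The case $\tau\le t$.} The conditional expectation $\T_\tau h$ is the best $\F_{t-\tau}$-measurable approximation of $h(X_t)$ in $L^2(\Omega)$. Hence \eqref{eq:locP} gives $\|h(X_t)-\T_\tau h\|_2\le1/2$, and so $\|\T_\tau h\|_2\ge1/2$. Let $\varepsilon=c\tau$ and $\alpha=\varepsilon/(2+2\varepsilon)\ge\varepsilon/4$. By H\"older's inequality, Proposition \ref{prop:hyper} and $m_t(h)\le1$,
\[
\frac12\le\|\T_\tau h\|_1^{\alpha}\,\|\T_\tau h\|_{2+\varepsilon}^{1-\alpha}\le m_t(h)^{c\tau/4}\,e^{CK^2}.
\]
Thus $\log(1/m_t(h))\le C(1+K^2)/\tau$, which gives the claim.

\emph{The case $\tau>t$.} Let $u=R_th$. By \eqref{eq:locP} with $r=t$, we have $\|u\|_{L^2(m_0)}\ge1/2$. By \eqref{eq:C2} with $a=3/2$ and H\"older's inequality,
\[
\|u\|_{L^1(m_0)}\le e^{\bar\Theta}\|h\|_{L^{3/2}(m_t)}\le e^{\bar\Theta}\,m_t(h)^{1/3}.
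\]
We use \eqref{eq:jensen}, the assumption $m_0\in\LS(c_0)$ and \eqref{eq:gradu} to obtain
\[
\frac13\log\frac1{m_t(h)}-\bar\Theta-\log2\le\log\frac{\|u\|_{L^2(m_0)}}{\|u\|_{L^1(m_0)}}\le\frac{c_0\,m_0(|Du|^2)}{2\,m_0(u^2)}\le2c_0e^{\bar\Theta}\mathcal E .
\]
This completes the proof.
\end{proof}

\begin{theorem}\label{th:flow}
Let Assumptions \ref{ass:A} and \ref{ass:theta} hold, and let $m_0\in\LS(c_0/\lambda_1)$ for some $c_0\ge1$. There is a constant $C$, depending only on $\beta$ and $c_0$, such that
\[
m_t\in\LS(\mathbf c),\qquad\mathbf c=\frac C{\lambda_1}\exp\big(C\lambda_1^{2\beta-1}K^2\big),
\]
for every $t\ge1/\lambda_1$. If $\beta=0$, this holds for every $t\ge0$. In particular, the conclusion applies to every weak-mild solution of \eqref{SDE} with $|b|\le K$ and such an initial law.
\end{theorem}

\begin{proof}
Under Assumption \ref{ass:N}, the result follows from \eqref{eq:globP}, Proposition \ref{prop:nash} and Lemma \ref{lem:trunc}. We remove the additional conditions in two steps.

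\emph{Scaling.} The process $\sqrt{\lambda_1}X_{t/\lambda_1}$ solves an equation of the form \eqref{eq:X}. In it, $A$ is replaced by $A/\lambda_1$, $F$ by $\lambda_1^{-1/2}F(\lambda_1^{-1/2}\,\cdot)$, and $K$ by $\lambda_1^{\beta-1/2}K$. The dilation multiplies logarithmic Sobolev constants by $\lambda_1$. We may therefore assume $\lambda_1=1$.

\emph{Approximation.} Let $L$ be the Lipschitz constant of $F$. If $H$ has finite dimension, we set $H_n=H$ for large $n$. Let $F_n:H_n\to H_n$ be a mollification of $\Pi_nF|_{H_n}$ with $|F_n-\Pi_nF|\le1/n$ on $H_n$. It is smooth and dissipative, and its derivatives are bounded. With the same process $\theta$, let $X^n$ solve in $H_n$
\[
\d X^n_t=\big[AX^n_t+F_n(X^n_t)+(-A)^\beta\Pi_n\theta_t\big]\d t+\Pi_n\d W_t,\qquad X^n_0=\Pi_nX_0 .
\]
Assumption \ref{ass:N} holds for $X^n$ with the same $\beta$, $K$ and $c_0$. Hence $\mathcal L(X^n_t)\in\LS(\mathbf c)$ for the stated values of $t$. Subtracting the mild equations, we get
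\[
|X^n_t-\Pi_nX_t|\le\int_0^t\Big(\frac1n+L|X^n_s-\Pi_nX_s|+L|X_s-\Pi_nX_s|\Big)\d s .
\]
By Gronwall's lemma, $X^n_t\to X_t$ almost surely. The class $\LS(\mathbf c)$ is stable under weak convergence, so it contains $m_t$.
\end{proof}

\begin{theorem}\label{th:stat}
Let Assumption \ref{ass:A} hold, let $\beta\in[0,1/2)$, and let $b:H\to H$ be Borel with $|b|\le K$. Then every stationary law of \eqref{SDE} belongs to $\LS(\mathbf c)$, where $\mathbf c$ is given by \eqref{eq:const} and $C$ depends only on $\beta$.
\end{theorem}

\begin{proof}
Let $X$ be a weak-mild solution with $m_t=\nu$ for all $t$. On the same probability space, let $X'$ solve \eqref{eq:X} with $X'_0=0$ and with $\theta_t=b(t,X_t)$. The two processes have the same noise and the same $\theta$, so that
\[
|X_t-X'_t|\le e^{-\lambda_1t}|X_0| .
\]
Indeed, this follows from dissipativity for the approximations in the previous proof, and it passes to the limit. Hence $\mathcal L(X'_t)$ converges weakly to $\nu$ as $t\to\infty$. Theorem \ref{th:flow} with $c_0=1$ applies to $X'$, and the claim follows.
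\end{proof}

\begin{remark}
If $\dim H<\infty$, it is enough that $F$ be continuous and dissipative. Its Yosida approximations $F_n$ are Lipschitz and dissipative, converge pointwise, and satisfy $|F_n|\le|F|$. The corresponding solutions then satisfy $|X^n_t-X_t|\le\int_0^t|F_n(X_s)-F(X_s)|\,\d s\to0$. Taking $A=-\lambda I$, we obtain the following statement in $\R^d$. If $G$ is continuous and $\langle G(x)-G(y),x-y\rangle\le-\lambda|x-y|^2$, then every stationary law of $\d X=(G+b)(X)\,\d t+\d W$ belongs to $\LS\big(C\lambda^{-1}e^{C\|b\|_\infty^2/\lambda}\big)$, with an absolute constant $C$.
\end{remark}

We close the section with a consequence for the linear Fokker-Planck equation of \cite{FGS}. We denote relative entropy by $\mathrm{KL}$.

\begin{corollary}\label{cor:ent}
In the setting of Theorem \ref{th:flow}, let $F=0$ and $\beta=0$, and let $X$ be a weak-mild solution of \eqref{SDE} with $|b|\le K$. Given a probability measure $m_0'=g\,m_0$, let $m'_t$ be the law of $X_t$ under $g(X_0)\cdot\P$, which is the flow started from $m_0'$. Then
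\[
\mathrm{KL}(m'_t\,|\,m_t)\le e^{-2t/\mathbf c}\,\mathrm{KL}(m'_0\,|\,m_0)\qquad\forall\,t\ge0 .
\]
\end{corollary}

\begin{proof}
Fix $t$. Choose smooth, compactly supported maps $b_n:[0,t]\times H_n\to H_n$ with $|b_n|\le K$ and
\[
\E\int_0^t|b_n(s,\Pi_nX_s)-b(s,X_s)|^2\d s\to0 .
\]
By Girsanov's theorem, there are probability measures $\P_n$ on $\F_t$ under which $X$ has initial law $m_0$ and solves \eqref{SDE} with drift $b_n(s,\Pi_n\,\cdot)$. They converge to $\P$ in total variation.

Under $\P_n$, each process $\Pi_NX$ with $N\ge n$ is a finite dimensional diffusion with smooth drift. By Theorem \ref{th:flow}, its marginals belong to $\LS(\mathbf c)$. Let $\varepsilon>0$ and $p=1+e^{-2t/\mathbf c}/\varepsilon$. Lemma \ref{lem:gross} with $q=1+1/\varepsilon$ and H\"older's inequality give
\[
\E_n[\varphi(X_0)\psi(X_t)]\le\|\varphi\|_{L^{1+\varepsilon}(m_0)}\,\E_n[|\psi(X_t)|^p]^{1/p}
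\]
for bounded cylindrical $\varphi$ and $\psi$. We let $n\to\infty$ and extend the inequality to bounded Borel functions by density.

Assume first that $g$ is bounded, and let $g_t=\d m'_t/\d m_t$. By duality,
\[
\|g_t\|_{L^{1+\varepsilon e^{2t/\mathbf c}}(m_t)}\le\|g\|_{L^{1+\varepsilon}(m_0)} .
\]
Both sides equal $1$ at $\varepsilon=0$. Comparing their derivatives there gives $\Ent_{m_t}(g_t)\le e^{-2t/\mathbf c}\Ent_{m_0}(g)$. This inequality is homogeneous in $g$, so the general case follows by applying it to $g\wedge k$ and letting $k\to\infty$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Two applications}

\begin{example}[Mean Field Games]
The equilibrium flow constructed in \cite{FGS} consists of the marginals of \eqref{SDE} with $F=0$ and $\beta=0$. Its drift is, up to sign, $\mathcal H_p(x,Dv(t,x),m(t))$, where $\mathcal H$ is the Hamiltonian and $v$ is the value function. This drift is bounded by $\|\mathcal H_p\|_\infty$, but no bound on its derivatives is available there. Suppose that $m_0$ satisfies a logarithmic Sobolev inequality. By Theorem \ref{th:flow}, so does every $m(t)$, with a constant that depends only on the constant for $m_0$, on $\lambda_1$ and on $\|\mathcal H_p\|_\infty$. In particular, it does not depend on the time horizon. By Corollary \ref{cor:ent}, the law of a player who starts from another distribution and uses the equilibrium feedback approaches $m(t)$ in relative entropy, at a rate independent of the horizon.
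\end{example}

\begin{example}[Coloured noise]
Let $\beta\in[0,1/2)$, replace the series condition in Assumption \ref{ass:A} by $\sum_k\lambda_k^{-1-2\beta}<\infty$, and consider
\[
\d X_t=(AX_t+\theta_t)\,\d t+(-A)^{-\beta}\d W_t,\qquad X_0=x,\qquad|\theta_t|\le K .
\]
With a suitable $\beta$, this covers the stochastic heat equation with Dirichlet conditions on a bounded domain of dimension at most three. The process $(-A)^\beta\Pi_nX$ solves \eqref{eq:X} in $H_n$ with $F=0$. We apply Theorem \ref{th:flow} to it, with the test function $h((-A)^{-\beta}\,\cdot)$, and let $n\to\infty$. This gives
\[
\Ent_{m_t}(h^2)\le\mathbf c\,m_t\big(|(-A)^{-\beta}Dh|^2\big),\qquad t\ge1/\lambda_1 .
\]
The proof of Theorem \ref{th:stat} extends the inequality to stationary laws.
\end{example}

\subsection{Sharpness}

\begin{example}[The constant and the exponent $\beta$]
Let $H=\R$, $A=-\lambda$, $F=0$ and $b=K\sgn$, and assume $k:=\lambda^{\beta-1/2}K\ge1$. In the variable $y=\sqrt\lambda\,x$, the stationary law has density proportional to $e^{-(|y|-k)^2}$. Let $h$ be an odd $C^1$ function of $y$, equal to $\sgn y$ for $|y|\ge1$, with derivative at most $2$ in absolute value. Its variance is at least $1/2$, while the mean of $|\partial_xh|^2$ is at most $8\pi^{-1/2}\lambda e^{-(k-1)^2}$. Hence any admissible constant satisfies
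\[
\mathbf c\ge\frac1{5\lambda}\exp\big((\lambda^{\beta-1/2}K-1)^2\big).
\]
So \eqref{eq:const} is optimal up to the value of $C$. If $\beta>1/2$, the right hand side diverges as $\lambda\to\infty$, for any $K>0$. Adding an independent coordinate with eigenvalue $-1$, we see that no bound in terms of $\beta$, $\lambda_1$ and $K$ can hold in that range.
\end{example}

\begin{example}[The role of dissipativity]
For a gradient drift, the theorem of \cite{AS} only requires a logarithmic Sobolev inequality for the unperturbed law. This is not enough in general. On the circle obtained by identifying the endpoints of $[-\ell,\ell]$, consider the generator $\frac12\partial_x^2-x\partial_x$. Its invariant law is proportional to $e^{-x^2}$ and belongs to $\LS(1)$ for every $\ell$, by the Bakry-\'Emery criterion on the interval. Now add the drift $b=1$. The new invariant law $\nu_\ell$ has density proportional to
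\[
p(x)=e^{-(x-1)^2}\Big(\frac{I(-\ell)}{e^{4\ell}-1}+I(x)\Big),\qquad I(x):=\int_x^\ell e^{(y-1)^2}\d y .
\]
Indeed, the flux $\frac12p'+(x-1)p$ is constant and $p(-\ell)=p(\ell)$.

We use $\int_0^ze^{y^2}\d y\sim e^{z^2}/(2z)$ as $z\to\infty$. It shows that, as $\ell\to\infty$, we have $2\ell\,p\to1$ uniformly on $B=[-\ell,-\ell+1]$, while $\int p\ge e^{(\ell-1)^2}/(2\ell)$ for large $\ell$. Thus $\nu_\ell$ is almost uniform on $B$, and $\log(1/\nu_\ell(B))\ge\ell^2/2$ for large $\ell$. Let $h$ be the translate to $B$ of a fixed bump function. The ratio $\nu_\ell(|h'|^2)/\nu_\ell(h^2)$ stays bounded, so by \eqref{eq:jensen} the logarithmic Sobolev constant of $\nu_\ell$ is at least of order $\ell^2$.
\end{example}

\begin{example}[Joint laws]
Theorem \ref{th:flow} cannot be deduced from an inequality for the law of the path. Let $H=\R$, $A=-1$, $F=0$, $\beta=0$ and $X_0=0$. Define $\phi(x)=n(x-n^2)$ on $[n^2,n^2+1/n]$ for each integer $n\ge2$, and $\phi=0$ elsewhere. With $a^2=(1-e^{-2})/2$, take the bounded drift
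\[
\theta_s=\frac a{1-e^{-1}}\,\phi(X_1/a)\,\mathbf 1_{\{s>1\}} .
\]
The pair $a^{-1}(X_1,X_2-e^{-1}X_1)$ has density proportional to $\exp\big(-\frac12x^2-\frac12(y-\phi(x))^2\big)$. On the square $x=n^2+u/n$, $y=n+v/n$, with $u,v\in[0,1]$, the exponent equals
\[
-\tfrac12n^4-nu-\tfrac12n^2+nu+O(1)=-\tfrac12n^4-\tfrac12n^2+O(1).
\]
For a rescaled bump function $h$ on this square, the ratio of the means of $|Dh|^2$ and $h^2$ is therefore $O(n^2)$. The square has mass at most $e^{-n^4/2}$ for large $n$. By \eqref{eq:jensen}, the law of $(X_1,X_2)$ satisfies no logarithmic Sobolev inequality.
\end{example}

\appendix

\section{Hypercontractivity along a flow of measures}\label{app:A}

The following is the argument of Gross \cite{Gross}, with a measure that depends on time.

\begin{lemma}\label{lem:gross}
Let $Z$ solve $\d Z_\rho=G(\rho,Z_\rho)\,\d\rho+\d W_\rho$ in $\R^n$, where $G$ is smooth with bounded derivatives. Suppose that $\mu_\rho:=\mathcal L(Z_\rho)\in\LS(c_\rho)$ for $\rho\in[s,t]$, where $\rho\mapsto c_\rho$ is positive and continuous. If $p,q>1$ and $q-1\le(p-1)\exp\int_s^t(2/c_\rho)\,\d\rho$, then, for every Borel $\psi\ge0$,
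\[
\big\|\E[\psi(Z_t)\,|\,Z_s]\big\|_q\le\|\psi(Z_t)\|_p .
\]
\end{lemma}

\begin{proof}
By density and monotone convergence, we may take $\psi$ smooth, bounded with its derivatives, and bounded below by a positive constant. Let $u=u(\rho,\cdot)$ solve the backward Kolmogorov equation with terminal datum $\psi$. Define $k=k(\rho)$ by $k(t)=p$ and $k'=-2(k-1)/c_\rho$. It\^o's formula gives
\[
\frac{\d}{\d\rho}\log\|u\|_{L^k(\mu_\rho)}=\frac1{\mu_\rho(u^k)}\Big(\frac{k-1}2\,\mu_\rho\big(u^{k-2}|Du|^2\big)+\frac{k'}{k^2}\Ent_{\mu_\rho}(u^k)\Big).
\]
The logarithmic Sobolev inequality for $u^{k/2}$ shows that the right hand side is nonnegative. Since $q\le k(s)$, the claim follows.
\end{proof}

\section{From a Nash inequality to a logarithmic Sobolev inequality}\label{app:B}

We use the truncation method of \cite{BCLS}. Norms in this appendix are taken with respect to $\mu$.

\begin{lemma}\label{lem:trunc}
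Let $\mu$ be a probability measure on $H$ and let $M\ge1$. Suppose that, for $h\in C^1_b(H)$,
\begin{enumerate}[(i)]
\item $\Var_\mu(h)\le M\|Dh\|_2^2$;
\item $\|h\|_2^2\log(\|h\|_2/\|h\|_1)\le M(\|h\|_2^2+\|Dh\|_2^2)$ whenever $h\ge0$ and $\|h\|_2>0$.
\end{enumerate}
Then $\mu\in\LS(CM^2)$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\|h\|_2=1$. Fix $\chi\in C^1(\R;[0,1])$ with $\chi=0$ on $[-1,1]$, $\chi=1$ outside $(-2,2)$ and $|\chi'|\le2$. For $k\ge0$ set $h_k=2^k\chi(2^{-k}h)$. Pointwise,
\[
\sum_kh_k^2\le\frac43h^2,\qquad\sum_k|Dh_k|^2\le4|Dh|^2 .
\]
Since $\mu(|h|>2^k)\le4^{-k}$, we have $\|h_k\|_1\le2^{-k}\|h_k\|_2$. Hence (ii) gives
\[
\log2\,\sum_kk\,\|h_k\|_2^2\le M\Big(\frac43+4\|Dh\|_2^2\Big).
\]
On the set $\{2^{k+1}\le|h|<2^{k+2}\}$ we have $h_k=2^k$, so that
\[
h^2\log h^2\le h^2\log4+32\log2\,\sum_k(k+2)h_k^2 .
\]
Integrating and using homogeneity, we obtain $\Ent_\mu(h^2)\le CM(\|h\|_2^2+\|Dh\|_2^2)$ for every $h\in C^1_b(H)$. Rothaus' lemma (\cite{Rot}, see also \cite[Lemma 5.1.4]{BGL}) states that
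\[
\Ent_\mu(h^2)\le\Ent_\mu\big((h-\mu(h))^2\big)+2\Var_\mu(h).
\]
We apply the previous bound to $h-\mu(h)$ and conclude by (i).
\end{proof}

\end{document}
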